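\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\e}{{\bf e}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Orthogonal complements and twisted Koecher-Maa{\ss} series]
{Orthogonal complements and the twisted Koecher-Maa{\ss} series of the
Duke-Imamoglu-Ikeda lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11F46, 11E08}

\begin{abstract}
We give a short proof of Katsurada's explicit formulas for the twisted
Koecher-Maa{\ss} series of the Duke-Imamoglu-Ikeda lift. The local factors are
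determined by passing from a sublattice of a unimodular lattice to its
orthogonal complement and counting the roots of a polynomial. No formula for a
$p$-adic zeta function, or for the untwisted series, is assumed.
\end{abstract}

\maketitle

\section{Introduction}

When a Siegel modular form is a lift of a form in one variable, one expects its
Koecher-Maa{\ss} series to be expressible through Dirichlet series of the latter.
For the Duke-Imamoglu-Ikeda lift (D-I-I lift) $I_n(h)$ of a form $h$ of
half-integral weight, such an expression was found by Ibukiyama and Katsurada
\cite{I-K}. The series can be twisted by a Dirichlet character in two ways:
through the trace, as in Choie and Kohnen \cite{C-K}, or through the determinant.
These are the twists of the first and second kinds. After the work of Katsurada
and Mizuno \cite{K-M} in degree two, Katsurada \cite{Ka2} computed both twists of
$I_n(h)$ in every even degree $n\ge4$, and deduced an algebraicity result for
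Rankin-Selberg values. An analogue for $E_{7,3}$ is due to Katsurada and Kim
\cite{K-Kim}.

The purpose of this paper is to prove the main formula of \cite{Ka2} more simply
(cf.\ Theorem \ref{main}; one complex conjugation in the original statement has
to be corrected, cf.\ Remark \ref{bar}). The difficult step is to average the
local Siegel series over all $p$-adic quadratic forms of a given discriminant. In
\cite{Ka2} this average is read off from Saito's formula for orbital $p$-adic
zeta functions \cite{Sa2}. The direct method of \cite{I-K}, developed further in
\cite{K-Kaw}, splits it into subseries according to the shape of the form, and
needs special care at $p=2$.

We argue as follows. Up to elementary factors, the average in degree $2m$ is a
polynomial in a variable $z$. Its value at $z=\pm p^{-l}$ is an average over the
direct summands of rank $2m$ of a unimodular lattice of rank $2m+2l$. Taking
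orthogonal complements exchanges $m$ and $l$, so the values with $l<m$ are known
by induction. The functional equation of the Siegel series doubles their number,
and this is enough to determine the polynomial (cf.\ Proposition \ref{local}).
The induction is the same for all primes. It uses no Jordan decompositions and
no formula for the density of an individual class. The passage to the twist of
the first kind then takes one recursion for a Gauss sum (cf.\ Lemma
\ref{gauss}), in place of the counts of points on quadrics in
\cite[Section 5]{Ka2}.

Several ingredients are borrowed. The reduction to local averages is the method
of Ibukiyama and Saito \cite{I-S}, as applied in \cite{I-K,Ka2}. Primitive
densities and the functional equation are established tools for such series (cf.\
\cite{Ki1,K-Kaw}). The exchange of a subspace with its complement is the castling
transformation of Sato and Kimura \cite{S-K}, which Igusa \cite{Ig} applied to
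local zeta functions. Gauss sums on symmetric matrices were evaluated by Saito
\cite{Sa1}, and elimination of the last row and column is also used in
\cite[Proposition 5.4]{Ka2}. What seems to be new is that castling and the
functional equation determine the local average.

\medskip\noindent
{\bf Notation.} Throughout, $n=2m$ is even. We write
$\e(x)=\exp(2\pi\sqrt{-1}x)$, $A[X]={}^tXAX$, and $A\bot B$ for a block diagonal
matrix. The symmetric matrices of degree $n$ over a ring $R$ form $S_n(R)$, and
the half-integral ones over $\Z$ and $\Z_p$ form $\cL_n$ and $\cL_{n,p}$. We
identify the latter with integral quadratic forms, and put
$\Delta(T)=(-1)^m\det(2T)$. The number $1$ counts as a fundamental discriminant.
When a prime $p$ is fixed, $\nu_p$ is the valuation and $\e_p$ the standard
additive character of $\Q_p$, and
\[
q=p^{-1},\qquad \phi_j=\prod_{i=1}^{j}(1-q^i),\qquad
(a)_j=\prod_{i=0}^{j-1}(1-q^{2i}a).
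\]
Identities of Dirichlet series are proved for ${\rm Re}(s)\gg0$.

\section{The two twists of a Koecher-Maa{\ss} series}

Let $F$ be a modular form for $Sp_n(\Z)$ with Fourier coefficients $c_F(T)$, and
$\chi$ a Dirichlet character mod $N$. Let $SL_{n,N}(\Z)$ be the kernel of
$SL_n(\Z)\to SL_n(\Z/N\Z)$. For positive definite $T$, let $e(T)$ and $e_N(T)$ be
the orders of its stabilizers in $SL_n(\Z)$ and $SL_{n,N}(\Z)$. The twists of the
first and second kinds are
\begin{align*}
L(s,F,\chi)&=\sum_{T\in\cL_{n>0}/SL_{n,N}(\Z)}
\frac{\chi(\tr T)c_F(T)}{e_N(T)(\det T)^s},\\
L^*(s,F,\chi)&=\sum_{T\in\cL_{n>0}/SL_n(\Z)}
\frac{\chi(2^n\det T)c_F(T)}{e(T)(\det T)^s}.
\end{align*}
The subgroup $SL_{n,N}(\Z)$ is normal with quotient $SL_n(\Z/N\Z)$. As $U$ runs
over this quotient, $A[U]$ meets each $SL_{n,N}(\Z)$-class inside the class of
$A$ exactly $e(A)/e_N(A)$ times, and $e_N(A[U])=e_N(A)$. Hence, as in
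\cite[Proposition 3.1]{K-M},
\begin{equation}\label{unfold}
L(s,F,\chi)=\sum_{A\in\cL_{n>0}/SL_n(\Z)}\frac{K(A,\chi)c_F(A)}{e(A)(\det A)^s},
\end{equation}
where $K(A,\chi)=\sum_{U\in SL_n(\Z/N\Z)}\chi(\tr A[U])$.

\section{Review of quadratic forms and of the D-I-I lift}

This section lists the standard facts that we quote for the main theorem. All of
them also underlie \cite{Ka2}.

\medskip\noindent
{\bf Local invariants.} For $d\in\Q_p^\times/\Q_p^{\times2}$ let $\xi(d)$ be $1$,
$-1$ or $0$ when $\Q_p(\sqrt d)/\Q_p$ is trivial, unramified quadratic or
ramified, respectively. Let $\delta(d)$ be the valuation of the discriminant of
this extension. For non-degenerate $T\in\cL_{n,p}$, let $d(T)$ be the square
class of $\Delta(T)$, and define the integer $f(T)=f_p(T)\ge0$ by
\[
\nu_p(\Delta(T))=\delta(d(T))+2f(T).
\]
Let $\ve(T)=\ve_p(T)=\pm1$ be the Brauer class of the Clifford algebra of $T$.
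For forms of even degree we have, in terms of the Hilbert symbol
(cf.\ \cite[Chapter V, \S3]{La}),
\begin{equation}\label{cliff}
\ve(aT)=(a,d(T))_p\,\ve(T),\qquad
\ve(T\bot T')=(d(T),d(T'))_p\,\ve(T)\ve(T').
\end{equation}
There are two quadratic $\Z_p$-lattices $\Lambda_{r,\sigma}$ $(\sigma=\pm1)$ of
rank $2r$ with unimodular bilinear form. The lattice $\Lambda_{r,1}$ is a sum of
$r$ hyperbolic planes $xy$. In $\Lambda_{r,-1}$ one plane is replaced by the norm
form of the unramified quadratic extension. They satisfy
$\xi(d(\Lambda_{r,\sigma}))=\sigma$ and $\ve(\Lambda_{r,\sigma})=1$.

\medskip\noindent
{\bf Genera and their masses.} Let $n\ge4$, and let $\Delta$ be an integer with
$(-1)^m\Delta>0$. A family of $GL_n(\Z_p)$-classes $T_p\in\cL_{n,p}$ with
$\Delta(T_p)\in\Delta\Z_p^{\times2}$ comes from a genus in $\cL_{n>0}$ if and
only if
\begin{equation}\label{genus}
\prod_p\ve_p(T_p)=\ve_\infty:=(-1)^{m(m-1)/2}
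\end{equation}
(cf.\ \cite[Chapters 6 and 9]{Ca}). Siegel's mass formula
\cite[Theorem 6.8.1]{Ki2} says that the sum of $e(T')^{-1}$ over the
$SL_n(\Z)$-classes $T'$ in the genus of $T$ is
\begin{equation}\label{mass}
\kappa_n|\Delta(T)|^{m+1/2}\prod_p\alpha_p(T)^{-1}.
\end{equation}
Here $\kappa_n\in\pi^{-m^2}\Q^\times$ depends only on $n$, and for large $a$ the
number $2p^{an(n-1)/2}\alpha_p(T)$ is the order of the stabilizer of
$T\bmod p^a\cL_{n,p}$ in $GL_n(\Z/p^a\Z)$. This group has order
$p^{an^2}\phi_n$. So if $dT$ is the Haar measure of total mass $1$ on
$\cL_{n,p}$, then
\begin{equation}\label{orbit}
\alpha_p(T)^{-1}=2\phi_n^{-1}\,{\rm vol}\{T[U]\mid U\in GL_n(\Z_p)\}.
\end{equation}

\medskip\noindent
{\bf Siegel series.} Put $\mu(Y)=[Y\Z_p^n+\Z_p^n:\Z_p^n]$ and
\[
b_p(T,s)=\sum_{Y\in S_n(\Q_p)/S_n(\Z_p)}\e_p(\tr TY)\mu(Y)^{-s}.
\]
This converges absolutely for large $s$. For non-degenerate $T$ there is a
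polynomial $\Phi_p(T,z)$ such that, with $z=p^{m-s}$ and $\xi=\xi(d(T))$,
\begin{equation}\label{siegel}
b_p(T,s)=\gamma_{m,\xi}(z)\Phi_p(T,z),\qquad
\gamma_{m,\xi}(z)=\frac{(1-q^mz)(z^2)_m}{1-\xi z}
\end{equation}
(cf.\ \cite{Ki1}); it is $F_p(T,q^mz)$ in the notation of \cite{Ka2}. Note that
$\gamma_{m,\xi}$ is a polynomial of degree $n+1-\xi^2$. The functional equation
(\cite{Ka1}, \cite[Theorem 4.1]{Ik2}) reads
\begin{equation}\label{fe}
\Phi_p(T,z)=(pz^2)^{f(T)}\Phi_p(T,q/z).
\end{equation}

\medskip\noindent
{\bf The lift.} Let $k$ and $n\ge4$ be even with $2k-n\ge12$. Let $h$ be a
cuspidal Hecke eigenform of weight $k-m+1/2$ in the Kohnen plus space for
$\Gamma_0(4)$, and $S(h)$ its normalized Shimura lift, of weight $2k-n$. Choose a
root $\lambda_p$ of $X^2-c_{S(h)}(p)X+p^{2k-n-1}$ and put
$z_p=p^{k-m-1}/\lambda_p$. The other root is then $pz_p^2\lambda_p$. For
$T\in\cL_{n>0}$ write $\Delta(T)=dt^2$ with $d$ a fundamental discriminant. The
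D-I-I lift \cite{Ik1} is the cusp form $I_n(h)$ of weight $k$ for $Sp_n(\Z)$ with
\begin{equation}\label{lift}
c_{I_n(h)}(T)=c_h(|d|)\prod_p\lambda_p^{f_p(T)}\Phi_p(T,z_p).
\end{equation}
By \eqref{fe} the choice of $\lambda_p$ does not matter.

Let $E=E_{m+1/2}$ be Cohen's Eisenstein series of weight $m+1/2$. Define
polynomials $w_f(z)$, depending on $p$ and $\xi$, by
\begin{equation}\label{w}
\sum_{f\ge0}w_f(z)v^f=\frac{1-\xi zv}{(1-v)(1-pz^2v)}.
\end{equation}
The non-constant terms of $h$ and $E$ are supported on the integers $|d|t^2$ with
$d$ fundamental and $(-1)^md>0$. Let $\chi_d$ be the Kronecker character. With
$f_p=\nu_p(t)$ and $\xi=\chi_d(p)$ at each $p$, the coefficient formulas of
Kohnen \cite{Ko} and Cohen \cite{Co} are
\begin{equation}\label{coef}
\begin{aligned}
c_h(|d|t^2)&=c_h(|d|)\prod_p\lambda_p^{f_p}w_{f_p}(z_p),\\
c_E(|d|t^2)&=L(1-m,\chi_d)\prod_pp^{(n-1)f_p}w_{f_p}(p^{-m}).
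\end{aligned}
\end{equation}
For a Dirichlet character $\psi$ we put
$L(s,S(h),\psi)=\sum_{a\ge1}c_{S(h)}(a)\psi(a)a^{-s}$ and
\[
R(s,h,E,\psi)=L(2s-k+1,\psi^2)\sum_{a\ge1}c_h(a)c_E(a)\psi(a)a^{-s}.
\]

\section{The twist of the second kind of the D-I-I lift}

\begin{theorem}\label{second}
There are nonzero rational numbers $c_n,d_n$, depending only on $n$, such that
for every Dirichlet character $\psi$,
\begin{align*}
2^{-ns}L^*(s,I_n(h),\psi)={}&c_nR(s,h,E,\psi)\prod_{j=1}^{m-1}L(2s-2j,S(h),\psi^2)\\
&+d_nc_h(1)\prod_{j=1}^{m}L(2s-2j+1,S(h),\psi^2).
\end{align*}
\end{theorem}

We first treat the local problem. Fix any prime $p$, an integer $m\ge1$ and a
square class $d$, and write $\xi=\xi(d)$, $\delta=\delta(d)$. Let $\omega$ be
either the constant function $1$ or $\ve$. The average we need is
\[
P_m(d,\omega;z,v)=\frac2{\phi_n}\int_{d(T)=d}
\omega(T)\Phi_p(T,z)(p^2v)^{f(T)}\,dT\ \in{\bf C}[z][[v]].
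\]

\begin{proposition}\label{local}
Put $C_m(d)=q^{\delta}/\big((1-\xi q^m)(q^2)_{m-1}\big)$. Then
\begin{align*}
P_m(d,1;z,v)&=\frac{C_m(d)\sum_{f\ge0}w_f(q^m)w_f(z)v^f}
{(1-q^{m-1}zv)\,(qv)_{m-1}(z^2v)_{m-1}},\\
P_m(d,\ve;z,v)&=\frac{\xi^2C_m(d)}{(v)_m(pz^2v)_m}.
\end{align*}
\end{proposition}

If $\xi=0$, there is a unit $a$ with $(a,d)_p=-1$. The substitution
$T\mapsto aT$ preserves $dT$, $d(T)$, $f(T)$ and $\Phi_p(T,z)$, and changes the
sign of $\ve(T)$. So $P_m(d,\ve;z,v)=0$, as claimed. Until the proposition is
proved we therefore assume that $\xi\ne0$ whenever $\omega=\ve$.

Let $\Lambda=\Lambda_{r,\sigma}$, and give $\Lambda^n$ the Haar measure of mass
$1$. Regard $X\in\Lambda^n$ as a map $\Z_p^n\to\Lambda$, and let
$T_X\in\cL_{n,p}$ be the pull-back of the quadratic form. Call $X$
\emph{primitive} if it is injective mod $p$. We need only the following coarse
information on the classical primitive density.

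\begin{lemma}\label{prim}
There are polynomials $b^*(T,x)$ of degree at most $2n$ in $x$, depending only
on $T\bmod p\cL_{n,p}$, such that for all $r$ and $\sigma$ the map $X\mapsto T_X$
sends the measure on the primitive $X$ to $b^*(T,\sigma q^r)\,dT$. The constant
term is $1$. The coefficient of $x^{2n}$ is $p^{n^2}$ if $T\in p\cL_{n,p}$, and
$0$ otherwise.
\end{lemma}

\begin{proof}
As $\Lambda$ is unimodular, the differential of $X\mapsto T_X$ is surjective mod
$p$ at each primitive $X$. By Hensel's lemma, the density at $T$ is therefore
$p^{n(n+1)/2-2rn}$ times the number of injective linear maps
$\F_p^n\to\Lambda/p\Lambda$ with pull-back $T\bmod p$.

Put $x=\sigma q^r$. For $Y\in S_j(\F_p)$ the mean of $\e(\tr(T_XY)/p)$ over
$X\in\Lambda^j$ is $x^{\rank Y}$. Indeed, a hyperbolic plane contributes the mean
of $\e({}^taYb/p)$ over $a,b\in\F_p^j$, which is $q^{\rank Y}$. The norm plane
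contributes $(-q)^{\rank Y}$, as we see by diagonalizing $Y$ as a hermitian
matrix over $\F_{p^2}$. Hence the number of all linear maps
$\F_p^j\to\Lambda/p\Lambda$ with a given pull-back $T'$ is
\[
p^{2rj-j(j+1)/2}g(T',x),\qquad
g(T',x)=\sum_{Y\in S_j(\F_p)}\e(-\tr(T'Y)/p)\,x^{\rank Y}.
\]
The M\"obius function of an $i$-dimensional subspace is $(-1)^ip^{i(i-1)/2}$.
M\"obius inversion over the kernel thus gives the density
\[
b^*(T,x)=\sum_V(-p^nx^2)^{\dim V}g(T/V,x),
\]
where $V$ runs over the subspaces such that $T\bmod p$ descends to a form $T/V$
on $\F_p^n/V$. The term of $V$ has degree at most $n+\dim V$, and $V=\F_p^n$
occurs exactly when $T\in p\cL_{n,p}$. The lemma follows.
\end{proof}

Define $Q_m(d,\omega;z,v)$ by the same integral as $P_m$, with $b^*(T,q^mz)$ in
place of $\Phi_p(T,z)$. Part (3) of the next lemma is the key point.

\begin{lemma}\label{three}
{\rm(1)} $Q_m=\gamma_{m,\xi}(z)\,(z^2v)_m(pz^2v)_m\,P_m$.

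{\rm(2)} $Q_m$ has degree at most $2n$ in $z$. Its coefficient of $z^{2n}$ is
$\omega_0q^{n(n-1)/2}v^m$ times its coefficient of $z^0$, where $\omega_0=1$ for
$\omega=1$ and $\omega_0=\xi$ for $\omega=\ve$.

{\rm(3)} Let $l\ge1$, $\sigma=\pm1$ and $d'=d\cdot d(\Lambda_{m+l,\sigma})$. Then
$\xi(d')=\sigma\xi$, $\delta(d')=\delta$, and
\[
Q_m(d,\omega;\sigma q^l,v)=Q_l(d',\omega;\sigma q^m,v).
\]
\end{lemma}

\begin{proof}
(1) It suffices to take $z=q^{r-m}$ with $r$ a large integer. Let
$\Lambda=\Lambda_{r,1}$. The mean of $\e_p(\tr T_XY)$ over $\Lambda^n$ is
$\mu(Y)^{-r}$, since each hyperbolic plane contributes $\mu(Y)^{-1}$. By Fourier
inversion, $X\mapsto T_X$ sends the measure on $\Lambda^n$ to $b_p(T,r)\,dT$. So
$\gamma_{m,\xi}P_m$ and $Q_m$ are integrals of one function, over all $X$ and
over the primitive $X$, respectively.

Every $X$ of rank $n$ is uniquely $X_0g$ with $X_0$ primitive and $g$ in a fixed
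system of representatives of $GL_n(\Z_p)\backslash(M_n(\Z_p)\cap GL_n(\Q_p))$. If
$\nu_p(\det g)=j$, multiplication by $g$ scales the measure by $q^{2rj}$, adds
$j$ to $f$, and preserves $d$ and $\omega$. Thus the first integral is the second
multiplied by
\[
\sum_g(q^{2r-2}v)^{\nu_p(\det g)}=\prod_{i=0}^{n-1}(1-q^{2r-2-i}v)^{-1}
=\frac1{(z^2v)_m(pz^2v)_m}.
\]

(2) By Lemma \ref{prim}, the coefficient of $z^{2n}$ in $b^*(T,q^mz)$ is the
characteristic function of $p\cL_{n,p}$. The substitution $T\mapsto pT$ scales
the measure by $q^{n(n+1)/2}$, adds $m$ to $f$, preserves $d$, and multiplies
$\omega$ by $\omega_0$.

(3) Let $\Lambda=\Lambda_{m+l,\sigma}$. The claims on $\xi(d')$ and $\delta(d')$
hold because $d(\Lambda)$ is unramified. The primitive $X\in\Lambda^{2m}$ have
measure $\phi_{2m+2l}/\phi_{2l}$, and their images are the direct summands $M$ of
rank $2m$. Let $dM$ be the unique $GL(\Lambda)$-invariant probability measure on
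the set of these summands. Then
\[
Q_m(d,\omega;\sigma q^l,v)=\frac{2\phi_{2m+2l}}{\phi_{2m}\phi_{2l}}
\int_{d(M)=d}\omega(M)(p^2v)^{f(M)}\,dM.
\]
The constant is symmetric in $m$ and $l$. The map $M\mapsto M^\perp$ sends $dM$
to the invariant measure in rank $2l$, because $(gM)^\perp=(g^*)^{-1}M^\perp$
with $g^*$ the adjoint of $g$. For non-degenerate $M$, the index of
$M\oplus M^\perp$ in the unimodular lattice $\Lambda$ equals the index of $M$ in
its dual, and also that of $M^\perp$ in its dual. So $\Delta(M)$ and
$\Delta(M^\perp)$ have the same valuation. Moreover $d(M)=d$ is equivalent to
$d(M^\perp)=d'$, and hence $f(M^\perp)=f(M)$. Finally, if $\xi\ne0$ then
$(d,d')_p=1$, so $\ve(M^\perp)=\ve(M)$ by \eqref{cliff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $\widehat P_m$ be the asserted value of $P_m$, and put
$\widehat Q_m=\gamma_{m,\xi}(z)(z^2v)_m(pz^2v)_m\widehat P_m$.

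\smallskip
{\it Step 1: $\widehat Q_m$ also satisfies {\rm(2)} and {\rm(3)} of Lemma
\ref{three}.} By \eqref{w} we have
$(1-py^2)w_f(y)=(1-\xi y)-(py^2-\xi y)(py^2)^f$. Applying \eqref{w} at $v$ and at
$py^2v$, we obtain Rankin's identity in the form
\[
\sum_{f\ge0}w_f(y)w_f(z)v^f=\frac{(1-pyzv)\,W(y,z)}
{(1-v)(1-py^2v)(1-pz^2v)(1-p^2y^2z^2v)},
\]
where $W(y,z)=(1+pyzv)(1+\xi^2yzv)-\xi(y+z)(1+pyz)v$. Therefore
\[
\widehat Q_m=C_m(d)\gamma_{m,\xi}(z)B_\omega,\qquad
B_1=\frac{W(q^m,z)\,(qz^2v)_{m-1}}{(1-v)\,(qv)_m},\qquad
B_\ve=\frac{(z^2v)_m}{(v)_m}.
\]
At $z=\sigma q^l$ these factors become
\begin{gather*}
C_m(d)\gamma_{m,\xi}(z)=\frac{q^\delta(1-\sigma q^{m+l})\,(q^2)_{m+l-1}}
{(1-\xi q^m)(1-\sigma\xi q^l)\,(q^2)_{m-1}(q^2)_{l-1}},\\
B_1=\frac{W(q^m,\sigma q^l)\,(qv)_{m+l-1}}{(1-v)\,(qv)_m(qv)_l},\qquad
B_\ve=\frac{(v)_{m+l}}{(v)_m(v)_l}.
\end{gather*}
Each is invariant under $(m,l,\xi)\mapsto(l,m,\sigma\xi)$, which is (3). For (2)
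we list the factors that involve $z$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
\text{factor}&\text{degree}&\text{leading coefficient}/\text{value at }z=0\\ \hline
(1-q^mz)(z^2)_m&n+1&(-1)^{m+1}q^{m^2}\\
W(q^m,z)/(1-\xi z)&1&q^{m-1}v\\
(qz^2v)_{m-1}&n-2&q^{(m-1)^2}(-v)^{m-1}\\
(z^2v)_m/(1-\xi z)\quad(\xi\ne0)&n-1&-\xi q^{m(m-1)}(-v)^m
\end{array}
\]
For $\omega=1$ multiply the first three rows, and for $\omega=\ve$ the first and
the last. In both cases the degree is $2n$ and the ratio is
$\omega_0q^{n(n-1)/2}v^m$.

\smallskip
{\it Step 2: the induction.} Assume the proposition for all $l$ with $1\le l<m$
and all $d$. Suppose that $P_m\ne\widehat P_m$, and let $D(z)v^f$ with $D\ne0$ be
the term of $P_m-\widehat P_m$ of lowest order in $v$. By Lemma \ref{three}\,(1),
the lowest term of $Q_m-\widehat Q_m$ is $\gamma_{m,\xi}(z)D(z)v^f$. This
difference satisfies (2), so its coefficient of $z^{2n}$ is divisible by
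$v^{f+m}$. Hence $\deg(\gamma_{m,\xi}D)<2n$, that is,
\begin{equation}\label{deg}
\deg D\le 2m-2+\xi^2.
\end{equation}
By \eqref{fe} and \eqref{w}, both $P_m$ and $\widehat P_m$ are invariant under
$(z,v)\mapsto(q/z,pz^2v)$. Hence
\begin{equation}\label{sym}
D(z)=(pz^2)^fD(q/z).
\end{equation}
By (3) and the induction hypothesis, $Q_m=\widehat Q_m$ at $z=\pm q^l$ for
$1\le l<m$. As $\gamma_{m,\xi}$ does not vanish there, these points are roots of
$D$. By \eqref{sym} so are the points $\pm q^{1-l}$. Thus $D$ has $4m-4$ distinct
roots, which contradicts \eqref{deg} if $m\ge2$.

\smallskip
{\it Step 3: the case $m=1$.} Here \eqref{deg} and \eqref{sym} leave two
possibilities: either $f=0$, or $f=1$, $\xi\ne0$ and $D$ is a multiple of $z$. In
the second case put $z=\xi$. A primitive pair in $\Lambda_{1,\xi}$ is a basis, so
$Q_1$ is then independent of $v$. So is $\widehat Q_1$, because $B_\omega=1$ at
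$z=\xi$. Since $\gamma_{1,\xi}(\xi)=2(1-\xi q)\ne0$, we get $D(\xi)=0$, a
contradiction.

It remains to compare the terms with $f=0$. Let $\Omega$ be the set of forms
$T=ax^2+bxy+cy^2$ with $d(T)=d$ and $f(T)=0$. On $\Omega$ we have $\omega=1$, and
$\Phi_p=1$ by \eqref{fe}. Each $T\in\Omega$ has $1+\xi$ zeros on
${\bf P}^1(\F_p)$. By $GL_2(\Z_p)$-invariance, $a$ is therefore a unit on the
fraction $(p-\xi)/(p+1)$ of $\Omega$. For a fixed unit $a$, the value $b^2-4ac$
is equidistributed in $4\Z_p\cup(1+4\Z_p)$, and the prescribed coset of
$\Z_p^{\times2}$ has relative measure $(1-q)q^\delta/2$ in this set. Hence
\[
\frac2{\phi_2}{\rm vol}(\Omega)
=\frac2{\phi_2}\cdot\frac{p+1}{p-\xi}\cdot\frac{(1-q)^2q^\delta}2=C_1(d).
\]
This is the constant term of $\widehat P_1$, so $f=0$ is impossible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By \eqref{lift}, $c_{I_n(h)}(T)$ depends only on the genus of $T$. Sum over each
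genus by \eqref{mass}. Then sum over all families of local classes, using
\eqref{orbit}, and impose \eqref{genus} by the factor
$\frac12(1+\ve_\infty\prod_p\ve_p)$. With $v_p=\lambda_p\psi(p)^2p^{n-1-2s}$ this
gives
\begin{align*}
2^{-ns}L^*(s,I_n(h),\psi)={}&\frac{\kappa_n}2\sum_dc_h(|d|)\psi(|d|)|d|^{m+1/2-s}\\
&\times\Big\{\prod_pP_m(d,1;z_p,v_p)+\ve_\infty\prod_pP_m(d,\ve;z_p,v_p)\Big\},
\end{align*}
where $d$ runs over the fundamental discriminants with $(-1)^md>0$. We insert
Proposition \ref{local}. First,
$\prod_pC_m(d)=|d|^{-1}L(m,\chi_d)\prod_{i=1}^{m-1}\zeta(2i)$. The functional
equation of $L(s,\chi_d)$ gives
\begin{gather*}
\frac{\kappa_n}2|d|^{m+1/2}\prod_pC_m(d)=c_nL(1-m,\chi_d),\\
c_n=(-1)^{[m/2]}\frac{\kappa_n(2\pi)^m}{4\,(m-1)!}\prod_{i=1}^{m-1}\zeta(2i)
\in\Q^\times.
\end{gather*}
Next, $\prod_p(1-p^{1-m}z_pv_p)^{-1}=L(2s-k+1,\psi^2)$, and
\[
\prod_p(1-p^{-i}v_p)^{-1}(1-p^{1-i}z_p^2v_p)^{-1}=L(2s-n+1+i,S(h),\psi^2).
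\]
The values $i=1,3,\dots,n-3$ occur for $\omega=1$, and $i=0,2,\dots,n-2$ for
$\omega=\ve$. They give the two products in the theorem. Finally, by
\eqref{coef},
\begin{multline*}
\sum_dc_h(|d|)L(1-m,\chi_d)\psi(|d|)|d|^{-s}
\prod_p\sum_{f\ge0}w_f(p^{-m})w_f(z_p)v_p^f\\
=\sum_{a\ge1}c_h(a)c_E(a)\psi(a)a^{-s}.
\end{multline*}
This accounts for the first term. In the second, the factors $\xi^2$ remove every
$d\ne1$. For even $m$ we obtain $d_n=\ve_\infty c_n\zeta(1-m)\in\Q^\times$. For
odd $m$, the value $d=1$ does not occur and $c_h(1)=0$, so we may take $d_n=1$.
\end{proof}

\section{Passage from the second kind to the first kind}

Let $N$ be odd and square free, and let $\rho$ be the Jacobi symbol mod $N$. For
a character $\psi$ mod $N$ we use the Jacobi sums
\[
J(\psi,\rho)=\sum_{t\in\Z/N\Z}\psi(t)\rho(1-t),\qquad
J_{n-1}(\psi)=\sum_{Z\in S_{n-1}(\Z/N\Z)}\psi(\det Z)\psi(1-\tr Z),
\]
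and put $\theta(\psi)=J(\psi,\rho)\overline{J_{n-1}(\psi)}$.

First let $N=p$ be prime, and put $\tau(\psi)=\sum_t\psi(t)\e(t/p)$. For
$A\in S_r(\F_p)$ put
\[
G(A,\psi)=\sum_{Z\in S_r(\F_p)}\overline\psi(\det Z)\,\e(\tr(AZ)/p).
\]

\begin{lemma}\label{gauss}
Assume that $\psi^2\ne1$. Then $G(A[g],\psi)=\psi(\det g)^2G(A,\psi)$ for
$g\in GL_r(\F_p)$, and $G(A,\psi)=0$ if $\det A=0$. For $a\in\F_p^\times$,
\[
G(A\bot a,\psi\rho)=(\psi\rho^{r+1})(a)\,\tau(\overline\psi\rho)\,\tau(\rho)^r\,G(A,\psi).
\]
\end{lemma}

\begin{proof}
The first claim is the substitution $Z\mapsto gZ\,{}^tg$. It implies the second,
since a singular $A$ has automorphisms of every nonzero determinant. For the
third, write the variable as
$\left(\begin{smallmatrix}Z&y\\{}^ty&t\end{smallmatrix}\right)$. If $\det Z=0$,
its determinant does not involve $t$, and the sum over $t$ vanishes. Otherwise
put $t=u+Z^{-1}[y]$, so that the determinant is $u\det Z$. The sum over $u$ gives
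$(\psi\rho)(a)\tau(\overline\psi\rho)$. The sum over $y$ is a quadratic Gauss sum
and gives $\rho(a^r\det Z)\tau(\rho)^r$. What remains is $G(A,\psi)$.
\end{proof}

\begin{theorem}\label{charsum}
Let $\chi$ be primitive mod $N$, with $N$ odd and square free. For $A\in\cL_n$,
\[
K(A,\chi)=a_{n,N}\sum_{\psi^n=\chi}\theta(\psi)\psi(\det A),\qquad
a_{n,N}=\prod_{p\mid N}\Big(\frac{-1}p\Big)^mp^{m-1}\,\#SO_n(\F_p).
\]
Here $\psi$ runs over characters mod $N$, and $SO_n$ is the special orthogonal
group of $1_n$.
\end{theorem}

\begin{proof}
Both sides factor over the primes dividing $N$ by the Chinese remainder theorem,
so let $N=p$. The map $U\mapsto U\,{}^tU$ sends $SL_n(\F_p)$ onto the symmetric
matrices of determinant $1$, and its fibres are the cosets of $SO_n(\F_p)$. We
have
\[
\tau(\overline\chi)\chi(t)=\sum_{c\ne0}\overline\chi(c)\e(ct/p),\qquad
\sum_{c^n=a}\overline\chi(c)=\sum_{\psi^n=\chi}\overline\psi(a)\quad(a\ne0),
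\]
the second identity by orthogonality of characters. Therefore
\begin{equation}\label{KG}
\frac{\tau(\overline\chi)K(A,\chi)}{\#SO_n(\F_p)}
=\sum_{c\ne0}\overline\chi(c)\sum_{\det Z=c^n}\e(\tr(AZ)/p)
=\sum_{\psi^n=\chi}G(A,\psi\rho).
\end{equation}
In the last step we replaced $\psi$ by $\psi\rho$, as we may since $n$ is even.
For the same reason $\psi^2\ne1$ in every term. A non-singular $A$ is equivalent
to some $1_{n-1}\bot a$, so Lemma \ref{gauss} gives, for every $A$,
\[
G(A,\psi\rho)=\psi(\det A)\,\tau(\overline\psi\rho)\tau(\rho)^{n-1}G(1_{n-1},\psi).
\]
Now $\tau(\overline\psi)G(1_{n-1},\psi)=\sum_{t,Z}\overline\psi(t\det Z)\e((t+\tr Z)/p)$.
By homogeneity, the sum of $\overline\psi(t\det Z)$ over $t+\tr Z=c$ is
$\overline\chi(c)\overline{J_{n-1}(\psi)}$; this includes $c=0$, as $\chi\ne1$.
Hence
\[
\tau(\overline\psi)G(1_{n-1},\psi)=\tau(\overline\chi)\overline{J_{n-1}(\psi)}.
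\]
The classical relations $J(\psi,\rho)=\tau(\psi)\tau(\rho)/\tau(\psi\rho)$ and
$\tau(\eta)\tau(\overline\eta)=\eta(-1)p$ for $\eta\ne1$ show that
$\tau(\overline\psi\rho)\tau(\rho)^{n-1}/\tau(\overline\psi)
=\rho(-1)^mp^{m-1}J(\psi,\rho)$. Thus
\begin{equation}\label{Gtheta}
G(A,\psi\rho)=\rho(-1)^mp^{m-1}\tau(\overline\chi)\,\theta(\psi)\psi(\det A),
\end{equation}
and we insert this in \eqref{KG}.
\end{proof}

\section{The twist of the first kind of the D-I-I lift}

We can now prove the main formula (cf.\ \cite[Theorem 6.1]{Ka2}).

\begin{theorem}\label{main}
Let $k$ and $n\ge4$ be even with $2k-n\ge12$, and let $h$ and $E=E_{n/2+1/2}$ be
as in Section 3. Let $\chi$ be a primitive character of odd square free conductor
$N$. For $p\mid N$ let $\chi^{(p)}$ be its $p$-component, and $u_p$ an element of
order $\gcd(n,p-1)$ in $\F_p^\times$.

{\rm(1)} If $\chi^{(p)}(u_p)\ne1$ for some $p$, then $L(s,I_n(h),\chi)=0$.

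{\rm(2)} Otherwise $\chi=\widetilde\chi^{\,n}$ for a character $\widetilde\chi$
mod $N$, and
\begin{align*}
L(s,I_n(h),\chi)={}&2^{ns}\sum_{\psi}\overline\psi(2^n)\,J(\psi,\rho)\,
\overline{J_{n-1}(\psi)}\\
&\times\Big\{c_{n,N}R(s,h,E,\psi)\prod_{j=1}^{n/2-1}L(2s-2j,S(h),\psi^2)\\
&\qquad+d_{n,N}c_h(1)\prod_{j=1}^{n/2}L(2s-2j+1,S(h),\psi^2)\Big\}.
\end{align*}
Here $\psi=\widetilde\chi\eta$, where $\eta$ runs over the characters mod $N$
with $\eta^n=1$. The constants $c_{n,N}$ and $d_{n,N}$ lie in $\Q^\times$ and
depend only on $n$ and $N$.
\end{theorem}

\begin{proof}
By \eqref{unfold} and Theorem \ref{charsum},
\[
L(s,I_n(h),\chi)=a_{n,N}\sum_{\psi^n=\chi}\overline\psi(2^n)\theta(\psi)\,
L^*(s,I_n(h),\psi).
\]
A character of $\F_p^\times$ is an $n$-th power exactly when it is trivial on the
group of $n$-th roots of unity, which $u_p$ generates. So the sum is empty in
case (1). In case (2) apply Theorem \ref{second}, and put $c_{n,N}=a_{n,N}c_n$
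and $d_{n,N}=a_{n,N}d_n$.
\end{proof}

\begin{remark}\label{bar}
In the arXiv version of \cite{Ka2}, Theorem 6.1 has $\overline{J(\psi,\rho)}$
where we have $J(\psi,\rho)$. Theorem 5.6 of that paper, from which it is
derived, has no bar and agrees with us. The bar is a misprint, as the following
example shows. Take $n=6$, $k=12$, $N=5$ and $\chi=\rho$. Then $h$ is a multiple
of $\e(3z)-2\e(4z)+\cdots$, and $c_E(3)=-2/9$. The sum runs over the two quartic
characters $\psi$ and $\overline\psi=\psi\rho$. Iterating Lemma \ref{gauss} gives
\[
G(1_n,\psi)=\tau(\rho)^{n(n-1)/2}
\big(\tau(\overline\psi)\tau(\overline\psi\rho)\big)^m,
\]
so $\theta(\psi)=\theta(\psi\rho)\ne0$ by \eqref{Gtheta}. Since $\rho(3)=-1$, the
two nonzero contributions to the coefficient of $3^{-s}$ in
$2^{-ns}L(s,I_n(h),\chi)$ cancel. With the bar they would be multiplied by the
distinct numbers $(1\mp2\sqrt{-1})/(1\pm2\sqrt{-1})$, and would not cancel.
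\end{remark}

\section{An application}

For completeness we recover the algebraicity result \cite[Theorem 7.1]{Ka2}, by
the argument given there. For $\chi$ as in Theorem \ref{main}\,(2) put
\[
R_\chi(s)=\sum_{\psi^n=\chi}\overline\psi(2^n)\theta(\psi)R(s,h,E,\psi)
\prod_{j=1}^{m-1}L(2s-2j,S(h),\psi^2).
\]

\begin{theorem}
The numbers $\pi^{-nr}R_\chi(r)$, for all such $\chi$ and all integers $r$ with
$m+1\le r\le k-m-1$, span a finite dimensional vector space over $\overline\Q$.
\end{theorem}

\begin{proof}
By Choie and Kohnen \cite{C-K}, $L(s,I_n(h),\chi)$ is entire, and the numbers
$\pi^{-nr}L(r,I_n(h),\chi)$ in this range lie in a finite dimensional
$\overline\Q$-space $V$ independent of $\chi$. By Shimura \cite{Sh} there is a
number $u$ with $L(i,S(h),\eta)\in\overline\Q\pi^iu$ for all odd $i$ with
$0<i<2k-n$ and all even primitive $\eta$. Each $\psi^2$ above is even and
primitive. Theorem \ref{main} therefore gives
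$\pi^{-nr}R_\chi(r)\in V+\overline\Q\,c_h(1)\pi^{-m^2}u^m$.
\end{proof}

\end{document}
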